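\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amscd}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\newcommand{\e}{\mathrm e}
\newcommand{\g}{\mathrm g}
\newcommand{\T}{\mathrm T}
\newcommand{\HH}{\mathrm H_{\m}}
\newcommand{\ol}{\overline}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\hdeg}{hdeg}
\DeclareMathOperator{\depth}{depth}

\title[Second Hilbert coefficients and sectional genera]
{A short proof of the Goto--Ozeki theorem on the second Hilbert
coefficients of parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 \emph{Mathematics Subject Classification:} 13D40, 13H15, 13D45.}

\begin{document}
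\maketitle

\section{Introduction}

The aim of this paper is to give a short, self-contained proof of the theorem
of Goto and Ozeki \cite{GO} that describes when the second Hilbert coefficient
of a parameter ideal is as large as possible.

We need some notation to state it. Let $(A,\m)$ be a complete Noetherian local
ring of dimension $d>0$ with infinite residue field, and let $Q$ be a parameter
ideal of $A$. For a finitely generated $A$-module $N$ of dimension $s$, the
Hilbert coefficients $\e_Q^i(N)$ are determined by
$$\ell(N/Q^{n+1}N)=\sum_{i=0}^s(-1)^i\e_Q^i(N)\binom{n+s-i}{s-i}\qquad(n\gg0),$$
where $\ell$ denotes length. Write $N_j$ for the Matlis dual of $\HH^j(N)$; it
is finitely generated, of dimension at most $j$. Vasconcelos' homological degree
\cite{V} is defined recursively by $\hdeg_Q(N)=\ell(N)$ for $s\le0$ and
$$\hdeg_Q(N)=\e_Q^0(N)+\sum_{j=0}^{s-1}\binom{s-1}{j}\hdeg_Q(N_j)$$
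for $s>0$. The homological torsions and the sectional genus are
\begin{align*}
\T_Q^i(N)&=\sum_{j=1}^{s-i}\binom{s-i-1}{j-1}\hdeg_Q(N_j)\qquad(i\ge1),\\
\g_s(Q;N)&=\ell(N/QN)-\e_Q^0(N)+\e_Q^1(N),
\end{align*}
an empty sum being zero. A sequence $a_1,\dots,a_d$ is a $d$-sequence on $N$
\cite{H} if $(a_1,\dots,a_{i-1})N:_Na_ia_j=(a_1,\dots,a_{i-1})N:_Na_j$ whenever
$i\le j$. By the dimension of a prime $\p$ we mean $\dim A/\p$, and $N$ is
unmixed if all its associated primes have dimension $s$.

The bound $\e_Q^1(M)\ge-\T_Q^1(M)$ was found in \cite{GhGHOPV}, and its extremal
case was studied in \cite{GO2}. For the second coefficient, Goto and Ozeki
\cite{GO3} treated rings of dimension two, and McCune \cite{Mc} treated rings of
depth at least $d-1$; see \cite{DMP,Tr} for later work under depth conditions.
The two main results of \cite{GO} allow any positive depth. We prove both, in
the following form.

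\begin{thm}[cf.\ {\cite[Theorem 1.3]{GO}}]\label{bounds}
Let $M$ be a finitely generated $A$-module of dimension $d\ge3$.
\begin{itemize}
\item[(1)] $\e_Q^2(M)\le\T_Q^2(M)$.
\item[(2)] If $M$ has no associated prime of dimension $d-1$, then
$$\e_Q^2(M)\ge-\sum_{j=2}^{d-1}\binom{d-3}{j-2}\hdeg_Q(M_j).$$
\end{itemize}
\end{thm}

\begin{thm}[cf.\ {\cite[Theorem 1.4]{GO}}]\label{main}
Let $M$ be a finitely generated $A$-module of dimension $d\ge3$ with no
associated prime of dimension $0$ or $d-2$. Then the two equalities
\begin{itemize}
\item[(1)] $\g_s(Q;M)=\hdeg_Q(M)-\e_Q^0(M)-\T_Q^1(M)$,
\item[(2)] $\e_Q^2(M)=\T_Q^2(M)$
\end{itemize}
are equivalent. They imply:
\begin{itemize}
\item[(i)] $(-1)^i\e_Q^i(M)=\T_Q^i(M)$ for $2\le i\le d-1$, and $\e_Q^d(M)=0$;
\item[(ii)] $\ell(M/Q^{n+1}M)=\sum_{i=0}^d(-1)^i\e_Q^i(M)\binom{n+d-i}{d-i}$
for every $n\ge0$;
\item[(iii)] $Q$ is generated by a $d$-sequence $a_1,\dots,a_d$ on $M$;
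\item[(iv)] $Q\HH^j(M)=0$ for $1\le j\le d-3$.
\end{itemize}
\end{thm}

In \cite{GO}, Theorems \ref{bounds}(2) and \ref{main} are stated for unmixed
modules, which satisfy the hypotheses above. The proof of Theorem \ref{main}
given there rests on the main theorem of \cite{GO1}, on the two-dimensional
theorem of \cite{GO3} transferred to modules by idealization, and on an
embedding of $M$ in a free module over a Gorenstein ring. Its central step is a
computation with colon submodules \cite[Proposition 4.6]{GO}.

We use none of these. We keep from \cite{GO} the induction on $d$ and the idea
of comparing the sections of $M$ by two different general elements. One length
identity gives exact recursions for the differences between the two sides of
(1) and of (2). The recursions account for everything except the vanishing of a
single term, and that follows from the naturality of a connecting homomorphism
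(Lemma \ref{key}). Apart from textbook material on multiplicities and local
duality, the only input is Fact \ref{fact}.

Section 2 collects what we need about general elements and homological degrees.
Section 3 contains the recursions and the proof of Theorem \ref{bounds}. In
Section 4 we prove Theorem \ref{main} and close with examples concerning its
hypotheses.

From now on all modules are finitely generated, except for local cohomology
modules, and $\dim0=-\infty$. We abbreviate $\hdeg_Q$, $\e_Q^i$, $\T_Q^i$ and
$\g_s(Q;-)$ to $h$, $\e^i$, $\T^i$ and $\g$.

\section{Preliminaries}

A statement holds for \emph{general} $a\in Q$ if it holds whenever the class of
$a$ avoids a suitable finite union of proper subspaces of $Q/\m Q$; in particular
we always take $a\notin\m Q$. Since $A/\m$ is infinite, finitely many such
conditions can be met at once, and the elements meeting them generate $Q$. For
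$b\in Q$, a statement about general elements of $Q/(b)$ holds for the image of a
general element of $Q$.

The following is standard. See \cite[Theorem 8.1.1]{BH} for (1), and
\cite[(22.6)]{N} and \cite[Chapter 1]{RV} for (2).

\begin{fact}\label{fact}
Let $N$ be an $A$-module of dimension $s$.
\begin{itemize}
\item[(1)] $\dim N_j\le j$, with equality exactly when $N$ has an associated
prime of dimension $j$.
\item[(2)] A general $a\in Q$ is superficial for $N$, and so has these
properties. The module $0:_Na$ has finite length. If $\depth N>0$, then $a$ is
$N$-regular and $Q^{n+1}N:_Na=Q^nN$ for $n\gg0$. If $s=1$, then
$\ell(N/aN)=\e^0(N)+\ell(0:_Na)$. If $s\ge2$, then $\dim N/aN=s-1$ and
$\e^0(N/aN)=\e^0(N)$.
\end{itemize}
\end{fact}

For general $a$, the surjection $N\to aN$ has a kernel of finite length, so it is
onto on $\HH^0$ and bijective on $\HH^j$ for $j>0$. Dualizing the cohomology
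sequence of $0\to aN\to N\to N/aN\to0$ therefore gives exact sequences
\begin{equation}\label{dual}
0\to N_{j+1}/aN_{j+1}\to(N/aN)_j\to(0:_{N_j}a)\to0\qquad(j\ge0).
\end{equation}

The next lemma is essentially due to Vasconcelos \cite{V}; see also
\cite[Section 2]{GO1}. We include its proof.

\begin{lem}\label{hdeg}
Let $N$ be an $A$-module of dimension $s$, and let $a\in Q$ be general.
\begin{itemize}
\item[(1)] $h(N/aN)\le h(N)$.
\item[(2)] For $0\le j\le s-2$ we have $h((N/aN)_j)\le h(N_j)+h(N_{j+1})$, and
equality forces $aN_j=0$.
\end{itemize}
\end{lem}

\begin{proof}
We first make two observations about an arbitrary module $Y$. By definition
$h(Y)=\ell(\HH^0(Y))+h(Y/\HH^0(Y))$, and $h$ is positive on nonzero modules.
So if $0:_Ya$ has finite length, then $\ell(0:_Ya)\le h(Y)$, and equality forces
$aY=0$.

Second, $h(Y)\le h(X)+\ell(Y/X)$ for a submodule $X$ of finite colength. This is
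clear if $\dim Y\le0$. Otherwise $X$ and $Y$ have the same dimension and
multiplicity, and local cohomology gives $\ell(Y_0)\le\ell(X_0)+\ell(Y/X)$, an
embedding $Y_1\hookrightarrow X_1$, and $Y_j\cong X_j$ for $j\ge2$. Finally
$h(Y_1)\le h(X_1)$, because $h(Z)=\ell(\HH^0(Z))+\lim_n\ell(Z/Q^nZ)/n$ when
$\dim Z\le1$, and neither summand increases on passing to a submodule.

Now use induction on $s$. Assertion (1) is trivial for $s\le0$, and for $s=1$ it
follows from Fact \ref{fact}(2). Let $s\ge2$ and $j\le s-2$. Since
$\dim N_{j+1}<s$, the two observations and \eqref{dual} give
$$h((N/aN)_j)\le\ell(0:_{N_j}a)+h(N_{j+1}/aN_{j+1})\le h(N_j)+h(N_{j+1}),$$
and (2) follows. Multiplying by $\binom{s-2}{j}$, summing over $j$, and adding
$\e^0(N/aN)=\e^0(N)$ gives (1).
\end{proof}

\section{Recursions and bounds for the second Hilbert coefficients}

Let $M$ be an $A$-module of dimension $d\ge2$ and positive depth. For general
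$a\in Q$ put
$$\ol M=M/aM,\qquad W=\HH^0(\ol M),\qquad L=\ol M/W.$$
Then $L$ has dimension $d-1$ and positive depth. In inductions we regard it as a
module over $A/(a)$, with the parameter ideal $Q/(a)$; this changes none of its
invariants. Consider the nonnegative integers
\begin{align*}
\eps_j&=h(M_j)+h(M_{j+1})-h(\ol M_j)&&(0\le j\le d-2),\\
r_n&=\ell(W\cap Q^{n+1}\ol M)+\ell\bigl((Q^{n+1}M:_Ma)/Q^nM\bigr)&&(n\ge0).
\end{align*}
Note that $r_0=\ell(W\cap Q\ol M)$ and that $r_n=0$ for $n\gg0$.

We have $M_0=L_0=0$, $\ol M_0\cong M_1/aM_1$, and $\ol M_j\cong L_j$ for $j\ge1$.
Hence
\begin{equation}\label{hL}
\begin{aligned}
\ell(W)&=\ell(M_1/aM_1)=h(M_1)-\eps_0,\\
h(L_j)&=h(M_j)+h(M_{j+1})-\eps_j\qquad(1\le j\le d-2),
\end{aligned}
\end{equation}
and Pascal's rule gives
\begin{equation}\label{TL}
\T^i(M)=\T^i(L)+\sum_{j=1}^{d-i-1}\binom{d-i-2}{j-1}\eps_j\qquad(2\le i\le d-2).
\end{equation}
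Since $a$ is also general for each $M_j$, sequence \eqref{dual} shows that
\begin{equation}\label{dim}
\dim M_j<j\ \Longrightarrow\ \dim L_{j-1}<j-1\qquad(j\ge2).
\end{equation}

The map $a\colon M/Q^nM\to M/Q^{n+1}M$ has kernel $(Q^{n+1}M:_Ma)/Q^nM$ and
cokernel $\ol M/Q^{n+1}\ol M$. The cokernel is an extension of $L/Q^{n+1}L$ by
$W/(W\cap Q^{n+1}\ol M)$. Counting lengths, we obtain the basic identity
\begin{equation}\label{basic}
\ell(Q^nM/Q^{n+1}M)=\ell(L/Q^{n+1}L)+\ell(W)-r_n\qquad(n\ge0).
\end{equation}
For large $n$ it says that
\begin{equation}\label{eL}
\begin{aligned}
\e^i(M)&=\e^i(L)\qquad(0\le i\le d-2),\\
(-1)^{d-1}\e^{d-1}(M)&=(-1)^{d-1}\e^{d-1}(L)+\ell(W).
\end{aligned}
\end{equation}

The two conditions in Theorem \ref{main} are the vanishing of
$$\gamma(M)=G(M)-\g(M)\qquad\text{and}\qquad\delta(M)=\T^2(M)-\e^2(M),$$
where
$$G(M)=h(M)-\e^0(M)-\T^1(M)=\sum_{j=0}^{d-2}\binom{d-2}{j}h(M_j).$$
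The next proposition keeps the error terms in the estimates of
\cite[Proposition 3.3]{GO1} and \cite[Theorem 3.3]{GO}. The formula for $\delta$
in dimension two is essentially McCune's \cite[Lemma 3.2]{Mc}.

\begin{prop}\label{rec}
If $d=2$, then $\gamma(M)=r_0$ and $\delta(M)=\sum_{n\ge0}r_n$. If $d\ge3$, then
\begin{align*}
\gamma(M)&=\gamma(L)+r_0+\sum_{j=0}^{d-3}\binom{d-3}{j}\eps_j,\\
\delta(M)&=\delta(L)+
\begin{cases}
\eps_0&\text{if }d=3,\\
\sum_{j=1}^{d-3}\binom{d-4}{j-1}\eps_j&\text{if }d\ge4.
\end{cases}
\end{align*}
Consequently $\gamma(M)\ge0$ and $\delta(M)\ge0$.
\end{prop}

\begin{proof}
Let $d=2$. Then $G(M)=\T^2(M)=0$, and $\ell(L/Q^{n+1}L)=\e^0(M)(n+1)$ because $L$
is Cohen--Macaulay. Summing \eqref{basic} gives
$$\ell(M/Q^{n+1}M)=\e^0(M)\binom{n+2}{2}+\ell(W)(n+1)-\sum_{k=0}^nr_k
\qquad(n\ge0).$$
Thus $\e^1(M)=-\ell(W)$, $\e^2(M)=-\sum_kr_k$ and $\g(M)=-r_0$.

Let $d\ge3$. By \eqref{basic} with $n=0$ and \eqref{eL}, we have
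$\g(M)=\g(L)+\ell(W)-r_0$. By \eqref{hL} and Pascal's rule,
$G(M)=G(L)+\ell(W)+\sum_{j=0}^{d-3}\binom{d-3}{j}\eps_j$. Subtracting gives the
formula for $\gamma$. For $d=3$ we have $\T^2(M)=h(M_1)=\ell(W)+\eps_0$ and
$\e^2(M)=\e^2(L)+\ell(W)$. For $d\ge4$ we have $\e^2(M)=\e^2(L)$, and \eqref{TL}
applies. This gives the formula for $\delta$. The last assertion follows by
induction on $d$.
\end{proof}

The rest of this section is not needed for Theorem \ref{main}. For rings, the
following bound is due to Goto and Ozeki \cite{GO3}, who also pass to powers of
the parameters.

\begin{lem}\label{lower}
If $d=2$, then $\e^2(M)\ge-\ell(\HH^1(M))$.
\end{lem}

\begin{proof}
Write $Q=(a,b)$ and $J=(a^n,b^n)$. Since $Q^{2n}=JQ^n$, the module $JM/Q^{2n}M$
is a quotient of $(M/Q^nM)^2$, and $\e_J^0(M)=n^2\e^0(M)$. So for $n\gg0$,
\begin{align*}
n^2\e^0(M)-\e^2(M)&=\ell(M/Q^{2n}M)-2\ell(M/Q^nM)\\
&\le\ell(M/JM)=n^2\e^0(M)+\ell(0:_{M/a^nM}b^n).
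\end{align*}
The last equality is Serre's expression of the multiplicity as a Koszul Euler
characteristic, $a^n$ being $M$-regular. Finally
$0:_{M/a^nM}b^n\subseteq\HH^0(M/a^nM)\hookrightarrow\HH^1(M)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bounds}]
Factoring out $\HH^0(M)$ affects neither statement, so assume $\depth M>0$. Then
(1) says that $\delta(M)\ge0$.

The hypothesis of (2) is $\dim M_{d-1}<d-1$, and it passes to $L$ by \eqref{dim}.
Let $d=3$. Since $\dim M_1\le1$, we have
$\ell(0:_{M_1}a)\le\ell(M_1/aM_1)=\ell(W)$. So \eqref{dual} and Lemma
\ref{hdeg}(1) give $\ell(L_1)\le h(M_2)+\ell(W)$, and by Lemma \ref{lower}
$$\e^2(M)=\e^2(L)+\ell(W)\ge-\ell(L_1)+\ell(W)\ge-h(M_2).$$
For $d\ge4$, induction and \eqref{hL} give
$$-\e^2(M)=-\e^2(L)\le\sum_{j=2}^{d-2}\binom{d-4}{j-2}h(L_j)
\le\sum_{j=2}^{d-1}\binom{d-3}{j-2}h(M_j).\qedhere$$
\end{proof}

\section{Equality for the second Hilbert coefficients and the sectional genera}

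We keep the setting of Section 3. Thus $M$ has dimension $d\ge2$ and positive
depth. For generators $a_1,\dots,a_d$ of $Q$, put $Q_i=(a_1,\dots,a_i)$ and
consider the condition
\begin{equation}\tag{$*$}
a_{i+1}\text{ is a nonzerodivisor on }QM/Q_iM\text{ for }0\le i<d.
\end{equation}
The following argument is Huneke's \cite{H}.

\begin{lem}\label{huneke}
If $(*)$ holds, then $a_1,\dots,a_d$ is a $d$-sequence on $M$, and
$Q_iM\cap Q^{n+1}M=Q_iQ^nM$ for all $0\le i\le d$ and $n\ge0$.
\end{lem}

\begin{proof}
If $a_ia_jx\in Q_{i-1}M$, then $a_jx\in Q_{i-1}M$ by $(*)$, because $a_jx\in QM$.
This is the first assertion. The second is trivial for $n=0$ and for $i=d$; we
use induction on $n$ and descending induction on $i$. Let
$x\in Q_iM\cap Q^{n+1}M$ with $n>0$ and $i<d$. Then $x\in Q_{i+1}Q^nM$, say
$x=y+a_{i+1}z$ with $y\in Q_iQ^nM$ and $z\in Q^nM$. Since $a_{i+1}z\in Q_iM$,
condition $(*)$ gives $z\in Q_iM\cap Q^nM=Q_iQ^{n-1}M$. Hence $x\in Q_iQ^nM$.
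\end{proof}

The next proposition recovers the part of \cite[Theorem 1.3]{GO1} that we need.

\begin{prop}\label{gamma}
If $\gamma(M)=0$, then $Q$ has generators satisfying $(*)$, and assertions
{\rm(i)--(iv)} of Theorem \ref{main} hold. In particular $\delta(M)=0$.
\end{prop}

\begin{proof}
By Proposition \ref{rec}, every general $a$ has $r_0=0$ and $\eps_j=0$ for
$0\le j\le d-3$. Thus $aM_j=0$ for these $j$ by Lemma \ref{hdeg}(2). General
elements generate $Q$, so (iv) follows.

Fix a general $a_1=a$. The module $L$ satisfies (i), (ii), and $(*)$ for some
generators $a_2,\dots,a_d$ of $Q/(a)$. For $d=2$ this holds because $L$ is
Cohen--Macaulay of dimension one. For $d\ge3$ it holds by induction, because
$\gamma(L)=0$. As $W\cap Q\ol M=0$, the map $Q\ol M\to QL$ is bijective, and so
$QM/Q_iM\cong QL/Q_iL$ for $i\ge1$. Since $a_1$ is $M$-regular, $(*)$ holds for
$M$. Lemma \ref{huneke} now gives (iii), and with $i=1$ it gives
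$Q^{n+1}M:_Ma=Q^nM$ for all $n\ge0$.

Therefore every $r_n$ is zero. By \eqref{basic}, \eqref{eL} and (ii) for $L$,
$$\ell(Q^nM/Q^{n+1}M)=\sum_{i=0}^{d-1}(-1)^i\e^i(M)\binom{n+d-1-i}{d-1-i}
\qquad(n\ge0).$$
Summing over $n$ gives (ii) and $\e^d(M)=0$. For $2\le i\le d-2$, equations
\eqref{eL} and \eqref{TL} give $(-1)^i\e^i(M)=\T^i(L)=\T^i(M)$. If $d\ge3$, then
$\e^{d-1}(L)=0$ and $\eps_0=0$ give
$(-1)^{d-1}\e^{d-1}(M)=\ell(W)=h(M_1)=\T^{d-1}(M)$. This proves (i).
\end{proof}

For the converse we have to show that $r_0$ vanishes. To display its dependence
on the module and the element, write
$$r_0(N,a)=\ell\bigl(\HH^0(N/aN)\cap Q(N/aN)\bigr).$$
The following lemma takes the place of \cite[Proposition 4.6]{GO}.

\begin{lem}\label{key}
Let $b\in Q$ be an $M$-regular element with $b\HH^1(M)=0$, and put
$L'=(M/bM)/\HH^0(M/bM)$. If $a\in Q$ is regular on $M$ and on $L'$, then
$r_0(M,a)\le r_0(L',a)$.
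\end{lem}

\begin{proof}
The projection $M\to L'$ and the connecting homomorphisms for multiplication by
$a$ give a commutative square
$$\begin{CD}
\HH^0(M/aM)@>>>\HH^1(M)\\
@VVV@VVV\\
\HH^0(L'/aL')@>>>\HH^1(L').
\end{CD}$$
The top map is injective because $\HH^0(M)=0$. The right map is
$\HH^1(M)\to\HH^1(M/bM)\cong\HH^1(L')$, whose kernel is $b\HH^1(M)=0$. So the
left map is injective. It sends elements of $Q(M/aM)$ into $Q(L'/aL')$, and the
inequality follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Fact \ref{fact}(1), the hypotheses say that $\depth M>0$ and
$\dim M_{d-2}<d-2$. In view of Proposition \ref{gamma}, it remains to show that
for such modules $\delta(M)=0$ implies $\gamma(M)=0$. We do this by induction on
$d\ge2$. For $d=2$, Proposition \ref{rec} gives $0\le\gamma(M)\le\delta(M)$.

Let $d\ge3$ and $\delta(M)=0$, and let $a$ be general. Proposition \ref{rec}
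gives $\delta(L)=0$. The module $L$ satisfies the hypotheses, by \eqref{dim} if
$d\ge4$ and because $L_0=0$ if $d=3$. Hence $\gamma(L)=0$.

We also have $aM_1=0$ and $\eps_0=\dots=\eps_{d-3}=0$. Indeed, if $d=3$, then
$\eps_0=0$ by Proposition \ref{rec}. Here $M_1$ has finite length by hypothesis,
so $\eps_0=\ell(aM_1)$ by \eqref{hL}. If $d\ge4$, then
$\eps_1=\dots=\eps_{d-3}=0$ by Proposition \ref{rec}. So $aM_1=0$ by Lemma
\ref{hdeg}(2), and then $\eps_0=0$ by \eqref{hL}. The recursion for $\gamma$ thus
reduces to
$$\gamma(M)=r_0(M,a)\qquad\text{for every general }a\in Q.$$

Now fix one general element $b$, and form $L'$ as in Lemma \ref{key}. We have just
seen that $b\HH^1(M)=0$ and $\gamma(L')=0$. Choose $a$ general for both $M$ and
$L'$. By Lemma \ref{key} and Proposition \ref{rec} applied to $L'$,
$$0\le\gamma(M)=r_0(M,a)\le r_0(L',a)\le\gamma(L')=0.\qedhere$$
\end{proof}

We end with examples showing that Theorem \ref{main} applies to some mixed
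modules, and that neither of its two restrictions on associated primes can be
dropped. The second is a module version of \cite[Example 4.7]{GO}.

\begin{ex}
Let $A=k[[x,y,z]]$ with $k$ an infinite field, and let $Q=\m$.
\begin{itemize}
\item[(1)] The mixed module $M=\m\oplus A/(x)$ satisfies the hypotheses of
Theorem \ref{main}. Here $M_1\cong k$ and
$\ell(M/Q^{n+1}M)=\binom{n+3}{3}+2\binom{n+2}{2}+(n+1)$ for $n\ge0$. Thus
$\e^2(M)=\T^2(M)=1$ and $\g(M)=G(M)=1$.
\item[(2)] Let $M=A\oplus A/(x^t,y)$ with $t\ge2$. Then $M_1\cong A/(x^t,y)$, so
$\e^2(M)=\T^2(M)=t$, whereas $\g(M)=1<t=G(M)$.
\item[(3)] Let $M=A\oplus A/\m^2$. Then $\e^2(M)=\T^2(M)=0$, whereas
$\g(M)=1<4=G(M)$.
\end{itemize}
\end{ex}

\end{document}
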